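\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Mo}{\operatorname{Mo}}

\begin{document}

\title[Monotone differential-henselian fields]{A Short Proof of the
Ax-Kochen-Ershov Theorem for Monotone Differential-Henselian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hakobyan~\cite{H} extended Scanlon's Ax-Kochen-Ershov theorem to all monotone
differential-henselian fields. We prove his theorem directly from the
definitions, without pseudocauchy sequences, spherical completions, or the
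Continuum Hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix a differential field $\kk$ of characteristic $0$ with derivation
$\partial$, an ordered abelian group $\Gamma$, and an additive map
$c:\Gamma\to\kk$. The formula
\[
\Big(\sum_\gamma a_\gamma t^\gamma\Big)'\ :=\
\sum_\gamma\big(\partial a_\gamma+c(\gamma)a_\gamma\big)t^\gamma
\]
turns the Hahn field $\kk((t^\Gamma))$ into a valued differential field $K_c$.
It is {\em monotone}: $v(a')\ge v(a)$ for all $a$. Call $\kk$ {\em linearly
surjective\/} if every nonzero operator $a_0+a_1\partial+\dots+a_n\partial^n$
over $\kk$ maps $\kk$ onto itself. Scanlon~\cite{S} proved a differential
analogue of the theorem of Ax, Kochen and Ershov \cite{AK,E} that covers the
case $c=0$, and Hakobyan~\cite{H} extended it to arbitrary $c$:

\begin{theoremintro}\label{T1}
For linearly surjective $\kk$, the theory of the valued differential field
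$K_c$ depends only on the theory of the $2$-sorted structure $(\kk,\Gamma;c)$.
\end{theoremintro}

\noindent
The main theorem of \cite{H} is stronger. It applies to every monotone
differential-henselian field equipped with a lift of its residue field and a
compatible cross-section, and both are part of the language. We prove it in
that form as Theorem~\ref{main}. Apart from elementary facts about valuations,
we use only the L\"owenheim-Skolem theorem, $\aleph_1$-saturated extensions,
and back-and-forth.

The difficulty lies in immediate extensions. For these, \cite{H} and its
sequel \cite{H2} quote three results of Aschenbrenner, van den Dries and van
der Hoeven: spherically complete immediate extensions exist, are unique, and
embed into saturated models \cite[6.9.5, 7.4.3, 7.4.5]{ADH}. Behind them are
estimates for the valuation of $P(gY)$ as $g$ varies, a method for perturbing a
pseudocauchy sequence until differential polynomials pseudoconverge along it,
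and the construction of extensions generated by pseudolimits. The o-minimal
analogue of Kaplan and Pynn-Coates~\cite{KP} also passes through uniqueness of
spherical completions.

We replace all this by one computation on a single ball. Say that $P$ is
{\em flat\/} on the ball $a+g\OO$ if the constant term of $P(a+gY)$ dominates
its other coefficients. Euler's identity for homogeneous polynomials shows that
if the partial derivatives of $P$ are flat on a ball, then $P$ is flat there or
has a zero there (Lemma~\ref{key}). Flatness is a condition on coefficients, so
it means the same in every extension field. We can therefore compare two given
fields directly, and never have to construct an extension (Section~2). The
residue field and the value group are then enlarged together, by one linear map
(Section~3).

Several ingredients are old. Choosing a badly behaved polynomial of least
complexity goes back to Kaplansky~\cite{K}, and is the strategy of \cite{S} and
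\cite{ADH}. Chains of balls are a familiar substitute for pseudocauchy
sequences; see Kuhlmann~\cite{Ku}. Controlling an ordinary polynomial through
its derivatives is the method of Cohen~\cite{C} and Flenner~\cite{F}, and
Rideau~\cite{R} uses linear approximation on balls for difference fields. The
closest precedent for Lemma~\ref{key} is \cite[7.4.1, 7.4.2]{ADH}, on the
minimal differential polynomial of a pseudocauchy sequence; see also \cite{DP}.
In the terminology used there, a nonzero flat polynomial has dominant degree
$0$. Our back-and-forth system is of the kind used in \cite[Chapter~8]{ADH} and
\cite{H2}. What we contribute is the direct proof of Lemma~\ref{key} and the
short route from it to the theorem.

For completeness, Section~4 deduces the companion result of \cite{H}, which
mentions neither a lift nor a cross-section:

\begin{theoremintro}\label{T2}
If $K$ is monotone and differential-henselian, then $K\equiv K_c$ for some
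$(\kk,\Gamma;c)$ with $\kk$ linearly surjective.
\end{theoremintro}

\section{Preliminaries}

\noindent
A {\em valued differential field\/} is a differential field $K$ with a
surjective valuation $v:K^\times\to\Gamma$ of residue characteristic $0$. Its
valuation ring is $\OO=\OO_K$, with maximal ideal $\oo$. We put $v0=\infty$,
$a^\dagger=a'/a$ for $a\neq0$, and
\begin{gather*}
a\preceq b\ :\Leftrightarrow\ va\ge vb,\qquad
a\prec b\ :\Leftrightarrow\ va>vb,\\
a\asymp b\ :\Leftrightarrow\ va=vb,\qquad
a\sim b\ :\Leftrightarrow\ a-b\prec b.
\end{gather*}
We say that $K$ is {\em immediate\/} over a subfield $E$ if for each
$a\in K^\times$ there is $e\in E$ with $a\sim e$.

{\em All valued differential fields below are monotone}, that is, $a'\preceq a$
for all $a$. Thus $\OO$ and $\oo$ are closed under the derivation, and the
residue field is a differential field. Let $K\{Y\}=K[Y,Y',\dots]$, and let
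$\oo\{Y\}$ be the ideal of $\OO\{Y\}$ consisting of the polynomials with all
coefficients in $\oo$. For $g\in K^\times$, monotonicity and the Leibniz rule
give
\begin{equation}\label{tri}
g^{-1}(gY)^{(j)}\ \in\ Y^{(j)}+\OO Y^{(j-1)}+\dots+\OO Y.
\end{equation}
We call $K$ {\em differential-henselian}, or {\em d-henselian}, if each
$P\in\OO\{Y\}$ whose reduction modulo $\oo\{Y\}$ has total degree $1$ has a
zero in $\OO$. A {\em lift\/} of the residue field is a differential subfield
$\kk\subseteq\OO$ with $\OO=\kk\oplus\oo$.

Let $E$ be a differential field of characteristic $0$. For $P\in E\{Y\}$ set
$P_j:=\partial P/\partial Y^{(j)}$. If $P\notin E$ has order $r$ and degree $d$
in $Y^{(r)}$, its {\em complexity\/} is $(r,d,\deg P)$. Complexities are
well-ordered lexicographically, and the elements of $E$ count as less complex
than all other polynomials. For $P$ as above, $P_r\ne0$ and every $P_j$ is less
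complex than $P$. We recall Ritt's division lemma \cite{Ri}.

\begin{lem}\label{ritt}
Let $P\in E\{Y\}\setminus E$ and $F\in E\{Y\}$. Then $DF\equiv Q$ modulo
$P,P',P'',\dots$ for some $D,Q\in E\{Y\}$, where $Q$ is less complex than $P$,
and $D$ is a product of nonzero polynomials less complex than $P$.
\end{lem}

\begin{proof}
Let $r,d$ be as above. For $n\ge1$ the polynomial $P^{(n)}-P_rY^{(r+n)}$ has
order $<r+n$. So after multiplying $F$ by a power of $P_r$ we can eliminate the
variables $Y^{(r+n)}$, $n\ge1$, starting with the highest. Next multiply by a
power of the coefficient of $(Y^{(r)})^d$ in $P$, and divide with remainder by
$P$ as a polynomial in $Y^{(r)}$.
\end{proof}

\section{Embedding immediate extensions}

\noindent
A {\em ball\/} in $K$ is a set $a+g\OO$ with $a\in K$ and $g\in K^\times$. Any
point of a ball can serve as its center $a$, and of two balls that meet, one
contains the other. We say that $Q\in K\{Y\}$ is {\em flat on\/} $a+g\OO$ if
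\[
Q(a+gY)\ =\ e(1+H)\qquad\text{for some $e\in K$ and $H\in\oo\{Y\}$.}
\]
We allow $e=0$, so every element of $K$ is flat on every ball. Products of flat
polynomials are flat. We also note:
\begin{enumerate}
\item[(F1)] Flatness passes to smaller balls, and in particular does not depend
on the choice of $a,g$. Indeed, if $a_1+g_1\OO\subseteq a+g\OO$, then
$a_1+g_1Y=a+g(p+qY)$ with $p,q\in\OO$, and $H(p+qY)\in\oo\{Y\}$.
\item[(F2)] We can take $e=Q(a)$. If $Q\neq0$ is flat on $a+g\OO$, then
$Q(a)\ne0$ and $Q(y)\sim Q(a)$ for all $y\in a+g\OO$.
\item[(F3)] If $Q,a,g$ are over a differential subfield $E$ of $K$, then $Q$ is
flat on $a+g\OO_E$ if and only if it is flat on $a+g\OO_K$, by taking $e=Q(a)$.
\end{enumerate}

\begin{lem}\label{key}
Let $K$ be d-henselian, $B$ a ball in $K$, and $x\in B$. Suppose $P\in K\{Y\}$
is not flat on $B$, but every $P_j$ is. Then $P$ has a zero that lies in every
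ball $B'$ with $x\in B'\subseteq B$ on which $P$ is not flat.
\end{lem}

\begin{proof}
As $P\notin K$, some $P_j$ is nonzero, and then $P_j(x)\neq0$ by (F2). Let $m$
be the largest $j$ for which $v(P_j(x))$ is minimal, and put
$\lambda:=P_m(x)\neq0$.

Let $g\in K^\times$ be such that $x+g\OO\subseteq B$, and write
$P(x+gY)=\sum_dF_d$ with $F_d$ homogeneous of degree $d$. For a constant
indeterminate $T$ we have $P(x+TgY)=\sum_dT^dF_d$. Differentiating with respect
to $T$ at $T=1$ gives Euler's identity
\[
\frac1{\lambda g}\sum_{d\ge1}dF_d\ =\
\sum_j\frac{(gY)^{(j)}}{g}\cdot\frac{P_j(x+gY)}{\lambda}.
\]
All factors on the right lie in $\OO\{Y\}$. By \eqref{tri}, the first factor of
the $j$th term reduces to a linear form of order $j$. By flatness, the second
reduces to the residue of $P_j(x)/\lambda$, which is $1$ for $j=m$ and $0$ for
$j>m$. So the sum reduces to a nonzero linear form. The integers $d\ge1$ are
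units of $\OO$, so comparing homogeneous parts yields
\[
P(x+gY)\ =\ P(x)+\lambda g\,G_g,
\]
where $G_g\in\OO\{Y\}$ has reduction of degree $1$.

Put $h:=P(x)/\lambda$. If $g\prec h$, the last display shows that $P$ is flat
on $x+g\OO$. Hence every $B'$ as in the lemma, including $B$, contains
$x+h\OO$, and it suffices to find a zero of $P$ in $x+h\OO$. If $h=0$, then $x$
is one. Otherwise we can take $g=h$. Then $P(x+hY)=P(x)(1+G_h)$, and $1+G_h$
has a zero in $\OO$ by d-henselianity.
\end{proof}

\begin{prop}\label{imm}
Let $K$ and $L$ be d-henselian, with $K$ countable and $L$
$\aleph_1$-saturated. Suppose $K$ is immediate over its differential subfield
$E$. Then every valued differential field embedding $E\to L$ extends to $K$.
\end{prop}

\begin{proof}
By Zorn we can assume that the embedding extends to no larger differential
subfield of $K$. Identify $E$ with its image in $L$, and suppose
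$x\in K\setminus E$.

For a ball $B=a+g\OO_E$ in $E$, put $B_K:=a+g\OO_K$ and $B_L:=a+g\OO_L$. Let
$\cB$ be the set of balls $B$ in $E$ with $x\in B_K$. It is a countable chain
under inclusion, and it is nonempty since $x\asymp g$ for some $g\in E$. Put
\[
X_K\ :=\ \bigcap_{B\in\cB}B_K,\qquad X_L\ :=\ \bigcap_{B\in\cB}B_L.
\]
Then $x\in X_K$, and $X_L\neq\emptyset$ by saturation. Moreover
$X_K\cap E=\emptyset$. For if $e\in E$, immediacy gives $a,g\in E$ with
$g\asymp x-a\prec x-e$, and then the ball $a+g\OO_E\in\cB$ does not contain
$e$.

Call a polynomial in $E\{Y\}$ {\em eventually flat\/} if it is flat on some
ball in $\cB$. By (F1), finitely many such polynomials are flat on a common
ball in $\cB$.

\medskip\noindent
{\em Claim. There are $y\in X_K$ and $z\in X_L$ such that for each
$F\in E\{Y\}$ we have eventually flat $D\neq0$ and $Q$ with $D(y)F(y)=Q(y)$ and
$D(z)F(z)=Q(z)$.}

\medskip\noindent
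If all polynomials are eventually flat, take any $y,z$, and $D=1$, $Q=F$.
Otherwise, let $P$ be of least complexity among those that are not eventually
flat, and take $B\in\cB$ on which all $P_j$ are flat. By (F3), Lemma~\ref{key}
applies to $B_K$ and $x$, and gives a zero $y\in X_K$ of $P$. Applied to $B_L$
and a point of $X_L$, it gives a zero $z\in X_L$ of $P$. Now Lemma~\ref{ritt}
provides $D$ and $Q$, which are eventually flat by the minimality of $P$. This
proves the claim.

\medskip\noindent
Given $F$, take $D,Q$ as in the claim and a ball $a+g\OO_E\in\cB$ on which both
are flat. Put $e:=Q(a)/D(a)\in E$. By (F2) and (F3), either $Q=0$, so $F(y)=0$
and $F(z)=0$, or else $F(y)\sim e$ in $K$ and $F(z)\sim e$ in $L$. Therefore
$F(y)\mapsto F(z)$ is a well-defined differential ring embedding $E\{y\}\to L$
over $E$ that preserves and reflects $\preceq$. It extends to the fraction
field of $E\{y\}$. Since $y\notin E$, this contradicts maximality.
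\end{proof}

\section{Elementary equivalence}

\noindent
Following \cite{H}, let $\Mo(\ell,s,c)$ be the theory of the $2$-sorted
structures
\[
\cK\ =\ (K,\Gamma;\kk,v,s,c)
\]
in which $K$ is a monotone valued differential field with valuation $v$ and
value group $\Gamma$, the unary predicate $\kk$ is a lift of the residue field,
$s:\Gamma\to K^\times$ is a group morphism with $v\circ s=\mathrm{id}$, and
$c(\gamma)=s(\gamma)^\dagger\in\kk$ for all $\gamma$. In such a structure, each
$a\in K^\times$ satisfies $a\sim u\,s(va)$ for some $u\in\kk^\times$, and
\begin{equation}\label{term}
\big(u\,s(\gamma)\big)'\ =\ \big(u'+c(\gamma)u\big)s(\gamma)
\qquad(u\in\kk,\ \gamma\in\Gamma).
\end{equation}
We regard $(\kk,\Gamma;c)$ as a differential field and an ordered abelian group
linked by $c$. Here is the main theorem of \cite{H} (Theorem~2.1 in the arXiv
version).

\begin{thm}\label{main}
Let $\cK\models\Mo(\ell,s,c)$ be d-henselian. Then the following together
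axiomatize $\Th(\cK)$:
\begin{enumerate}
\item[\rm(i)] $\Mo(\ell,s,c)$;
\item[\rm(ii)] the scheme expressing d-henselianity;
\item[\rm(iii)] $\Th(\kk,\Gamma;c)$.
\end{enumerate}
\end{thm}

\noindent
The proof needs one embedding lemma. In it, $\cE$ and $\cL$ have underlying
fields $E$ and $L$, and subscripts indicate their lifts and value groups.

\begin{lem}\label{emb}
Let $\cE,\cK,\cL\models\Mo(\ell,s,c)$, with $\cE$ a substructure of both $\cK$
and $\cL$. Suppose $\cK$ and $\cL$ are d-henselian, $\cK$ is countable, and
$\cL$ is $\aleph_1$-saturated. Then every embedding
$f:(\kk,\Gamma;c)\to(\kk_L,\Gamma_L;c)$ over $(\kk_E,\Gamma_E)$ extends to an
embedding $\cK\to\cL$ over $\cE$.
\end{lem}

\begin{proof}
Take a basis $(u_i)$ of $\kk$ over $\kk_E$ and representatives $(\gamma_j)$ of
the cosets of $\Gamma_E$ in $\Gamma$. As in the usual proof of the fundamental
inequality, for $e_{ij}\in E$, almost all but not all zero, we have
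\begin{equation}\label{min}
v\Big(\sum_{i,j}e_{ij}\,u_i\,s(\gamma_j)\Big)\ =\
\min_{i,j}\big(v(e_{ij})+\gamma_j\big).
\end{equation}
Indeed, let $\gamma$ be the minimum. The pairs $(i,j)$ attaining it all have
the same $j$, and for these $e_{ij}\sim w_is(\gamma-\gamma_j)$ with
$w_i\in\kk_E^\times$. So the sum lies in $(\sum w_iu_i+\oo)s(\gamma)$, and
$\sum w_iu_i\in\kk^\times$. For the same reason, \eqref{min} holds in $L$ with
$f(u_i)$ and $f(\gamma_j)$ in place of $u_i$ and $\gamma_j$.

Thus the $u_is(\gamma_j)$ form a basis of an $E$-linear subspace $A$ of $K$,
and the $E$-linear map $\phi:A\to L$ sending $u_is(\gamma_j)$ to
$f(u_i)s(f\gamma_j)$ is injective and satisfies $v\circ\phi=f\circ v$.
Expanding $u\in\kk$ in the basis $(u_i)$ and writing $\gamma\in\Gamma$ as an
element of some $\Gamma_E+\gamma_j$, we get
\[
u\,s(\gamma)\in A,\qquad \phi\big(u\,s(\gamma)\big)\ =\ f(u)\,s(f\gamma).
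\]
The elements $u\,s(\gamma)$ span $A$ over $E$. They are closed under products
and, by \eqref{term}, under the derivation, and $\phi$ respects both operations
on them. Hence $A$ is a differential ring containing $E$, and $\phi$ is a
differential ring embedding over $E$. Now $K$ is immediate over the fraction
field of $A$, so by Proposition~\ref{imm} we can extend $\phi$ to a valued
differential field embedding $\phi:K\to L$.

This $\phi$ agrees with $f$ on $\kk$, and together with $f$ it respects $s$ and
$c$. For $a\in K^\times$ we have $a\asymp s(va)$, so $v(\phi a)=f(va)$.
Finally, $\phi^{-1}(\kk_L)$ is a field between $\kk$ and $\OO=\kk\oplus\oo$, so
it equals $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that any two $\aleph_1$-saturated models $\cK_1,\cK_2$ of
(i)--(iii) are elementarily equivalent. Call an isomorphism $\cE_1\to\cE_2$
between countable substructures of $\cK_1$ and $\cK_2$ {\em good\/} if
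$\cE_1,\cE_2\models\Mo(\ell,s,c)$ and its restriction to
$(\kk_{E_1},\Gamma_{E_1})$ is a partial elementary map from
$(\kk_1,\Gamma_1;c_1)$ to $(\kk_2,\Gamma_2;c_2)$. By (iii), the identity on
$(\mathbb{Q},\{0\})$ is good.

Let a good map $\cE_1\to\cE_2$ and an element of either sort of $\cK_1$ be
given. Take a countable elementary substructure $\cK_0$ of $\cK_1$ containing
$\cE_1$ and this element. As $(\kk_2,\Gamma_2;c_2)$ is $\aleph_1$-saturated,
the given partial elementary map extends to one, $f$, with domain
$(\kk_0,\Gamma_0)$. Identifying $\cE_1$ with $\cE_2$, we get from
Lemma~\ref{emb} an embedding $\cK_0\to\cK_2$ that extends both $f$ and the
given good map. It is a good map onto its image. By symmetry the good maps form
a back-and-forth system, so $\cK_1\equiv\cK_2$.
\end{proof}

\noindent
With the lift $\kk$ and $s(\gamma)=t^\gamma$, the Hahn field $K_c$ is a model
of $\Mo(\ell,s,c)$. So Theorem~\ref{T1} follows from Theorem~\ref{main} and the
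next lemma. This is a special case of \cite[7.0.2]{ADH}, and we include the
usual proof by successive approximation.

\begin{lem}\label{hahn}
If $\kk$ is linearly surjective, then $K_c$ is d-henselian.
\end{lem}

\begin{proof}
Let $P=p+A+H$ with $p\in\kk$, $0\neq A=\sum_ja_jY^{(j)}\in\kk\{Y\}$, and
$H\in\oo\{Y\}$, and suppose $P$ has no zero in $\OO$. Given $y\in\OO$, we have
$P(y)\sim wt^\gamma$ with $w\in\kk^\times$ and $\gamma\ge0$. The operator
$\sum_ja_j(\partial+c(\gamma))^j$ over $\kk$ is nonzero, so there is
$u\in\kk^\times$ with $A(ut^\gamma)=-wt^\gamma$. If $z\sim ut^\gamma$, then
monotonicity gives $A(z)\sim-wt^\gamma$ and $H(y+z)-H(y)\prec t^\gamma$. Hence
\begin{equation}\label{better}
P(y+z)\ \prec\ P(y)\qquad\text{for all }z\sim ut^\gamma.
\end{equation}
By recursion on the ordinal $\alpha$, put
$y_\alpha:=\sum_{\beta<\alpha}u_\beta t^{\gamma_\beta}$, and let
$u_\alpha,\gamma_\alpha$ be as above for $y=y_\alpha$. If
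$(\gamma_\beta)_{\beta<\alpha}$ is strictly increasing, then $y_\alpha\in\OO$
is defined and $y_\alpha-y_\beta\sim u_\beta t^{\gamma_\beta}$ for
$\beta<\alpha$, so $\gamma_\alpha>\gamma_\beta$ by \eqref{better}. Thus the
recursion never stops and embeds the ordinals into $\Gamma$, which is absurd.
\end{proof}

\section{Existence of a lift and a cross-section}

\noindent
This section serves only to derive Theorem~\ref{T2}. The lemma below is
\cite[7.1.3]{ADH}, and the construction of $s$ after it is Hakobyan's.

\begin{lem}\label{lift}
If $K$ is d-henselian, then its residue field has a lift.
\end{lem}

\begin{proof}
Let $E$ be maximal among the differential subfields of $K$ contained in $\OO$,
and let $x\in\OO$. It suffices to find $y\in x+\oo$ such that each $F(y)$ with
$F\in E\{Y\}$ is zero or a unit of $\OO$, since then $y\in E$ by maximality.

If $F(x)\asymp1$ for all $F\ne0$, take $y=x$. Otherwise let $P\neq0$ in
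$E\{Y\}$ be of least complexity with $h:=P(x)\prec1$. Then $P\notin E$, and
$P_r(x)\asymp1$ for the order $r$ of $P$. If $h\neq0$, then by Taylor expansion
and \eqref{tri}, $h^{-1}P(x+hY)$ lies in $\OO\{Y\}$ and has reduction of degree
$1$. So in any case $P$ has a zero $y\in x+h\OO$. Nonzero polynomials over $E$
that are less complex than $P$ take unit values at $x$, hence at $y$. By
Lemma~\ref{ritt}, $y$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take a lift $\kk$ by Lemma~\ref{lift}, and pass to an elementary extension so
that $(K,\Gamma;\kk,v)$ is $\aleph_1$-saturated. Applying d-henselianity to
linear equations over $\kk$ and taking residues shows that $\kk$ is linearly
surjective.

The group $G:=\{a\in K^\times:a^\dagger\in\kk\}$ satisfies $v(G)=\Gamma$. To
see this, let $a\in K^\times\setminus G$, so $a^\dagger=u+\varepsilon$ with
$u\in\kk$ and $0\neq\varepsilon\in\oo$. Take a zero $y\in\OO$ of
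$Y'+(\varepsilon^\dagger-\varepsilon)Y-1$. Then
$(1+\varepsilon y)^\dagger=\varepsilon$, so $a\asymp a/(1+\varepsilon y)\in G$.

The kernel of $v:G\to\Gamma$ is pure in $G$, as $\Gamma$ is torsion-free, and
it is $\aleph_1$-saturated, being definable. An $\aleph_1$-saturated pure
subgroup of an abelian group is a direct summand \cite[3.3.37, 3.3.38]{ADH}.
Hence there is a group morphism $s:\Gamma\to G$ with $v\circ s=\mathrm{id}$.
With $c(\gamma):=s(\gamma)^\dagger$, we have expanded $K$ to a model of
$\Mo(\ell,s,c)$. By Lemma~\ref{hahn} and Theorem~\ref{main}, it is elementarily
equivalent to the Hahn field $K_c$ built from $(\kk,\Gamma;c)$.
\end{proof}

\end{document}
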